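\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\brq}{^{[q]}}
\newcommand{\inc}{\subseteq}
\newcommand{\length}{\lambda}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Rq}{R^{1/q}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[The normalized length of $\Tor_1^R(R^+,k)$]
{The normalized length of $\Tor_1^R(R^+,k)$ is at least multiplicity times
codimension over $d!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be an excellent local domain of prime characteristic, with
dimension $d$, multiplicity $e$ and embedding codimension $c$. We prove that
the normalized length of $\Tor_1^R(R^+,k)$ lies between $ce/d!$ and $ce$, and
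that both constants are optimal in every dimension. This sharpens Aberbach's
theorem that the module can vanish only if $c=0$. We also show that $1/d!$ is
the optimal constant for $\Tor_i$ when $i\le d-2$, and that the bound holds
for every $i$ when $R$ is a complete intersection.
\end{abstract}

\maketitle

Throughout, $(R,\m,k)$ is a Noetherian local ring of prime characteristic $p$
and dimension $d\ge1$, and $q$ is a power of $p$. We write $e$ for the
multiplicity of $R$ and $c=\dim_k\m/\m^2-d$ for its embedding codimension, so
that $R$ is regular exactly when $c=0$. If $R$ is a domain, $R^+$ is its
absolute integral closure. For an excellent domain $R^+$ is a big
Cohen-Macaulay algebra \cite{HH92}, and hence is flat when $R$ is regular.
Huneke \cite[Exercise 8.8]{Hu} asked whether, conversely, $\Tor_1^R(R^+,k)=0$
forces regularity. After Schoutens \cite{Sch} had treated isolated
singularities, Aberbach \cite{Ab} proved this for all excellent local domains.
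Aberbach and Li \cite{AL} replaced $\Tor_1$ by any $\Tor_i$ with $i>0$. Bhatt,
Iyengar and Ma \cite{BIM} gave another proof and reached mixed characteristic
in dimension at most three, and Hayashi \cite{Ha} has recently removed the
restrictions on dimension and excellence.

These theorems say that $\Tor_1^R(R^+,k)$ is nonzero at a singular point. We
determine how small it can be. For an excellent local domain, define the
{\sl normalized length} of $\Tor_i^R(R^+,k)$ to be
\[
\ell_i^+(R)=\lim_{q\to\infty}\frac1{q^d}\,
\length_{\Rq}\Bigl(\im\bigl(\Tor_i^R(\Rq,k)\to\Tor_i^R(R^+,k)\bigr)\Bigr),
\]
where $\length$ denotes length. The limit exists by Lemma~\ref{plus}, and it
is zero if $\Tor_i^R(R^+,k)=0$. We shall prove that
\[
\frac{ce}{d!}\le\ell_1^+(R)\le ce,
\]
and that neither constant can be improved for any $d$. In particular,
Aberbach's hypothesis may be weakened to $\ell_1^+(R)<e/d!$. The closest
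earlier estimate is due to Li \cite{Li}. In view of Lemma~\ref{plus}, it reads
$\ell_1^+(R)\ge e_{HK}(R)-1$, where $e_{HK}$ is the Hilbert-Kunz multiplicity,
with an extra factor $e/(e-1)$ for singular Cohen-Macaulay rings. Combined
with the standard inequality $e_{HK}(R)\ge e/d!$, this gives
$\ell_1^+(R)\ge e/d!-1$, which does not see the factor $c$.

For higher $\Tor$ the role of $c$ is played by the integers $g_i$ defined by
\[
\sum_{i\ge0}g_iT^i=(1+T)^{-d}\sum_{i\ge0}\dim_k\Tor_i^R(k,k)\,T^i .
\]
Thus $g_0=1$ and $g_1=c$; we put $g_{-1}=0$. We obtain the optimal bound
$eg_i/d!$ for $i\le d-2$, for every $i$ when $c<d$ or $R$ is a complete
intersection, and for the generating series of every ring. We have not been
able to prove it for every $i$ and every ring, and we return to this point at
the end.

\medskip

Let $F$ be the minimal free resolution of $k$, and let $F\brq$ be the complex
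obtained by raising the entries of its matrices to the $q$th power. We use the
following theorem of Seibert \cite[Proposition 1]{Se}; see also
\cite[\S2]{AL}. If $G$ is a nonnegatively graded complex of finitely generated
free modules, $M$ is a finitely generated module of dimension $t$, and
$G\otimes M$ has homology of finite length, then
$\length(H_i(G\brq\otimes M))=\alpha_iq^t+O(q^{t-1})$ for some real number
$\alpha_i$. In particular the {\sl Frobenius Betti numbers} \cite{Li,DHN}
\[
\ft_i(R)=\lim_{q\to\infty}\length\bigl(H_i(F\brq)\bigr)/q^d
\]
exist for every $R$. The first lemma is a quantitative form of the tight
closure argument in \cite{AL}.

\begin{lemma}\label{plus}
If $R$ is an excellent local domain, then $\ell_i^+(R)$ exists and equals
$\ft_i(R)$.
\end{lemma}

\begin{proof}
Taking $q$th powers identifies the map in the definition of $\ell_i^+(R)$ with
the map from $H=H_i(F\brq)$ to $H_i(F\brq\otimes R^+)$. A cycle whose class
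lies in the kernel becomes a boundary over a module-finite extension domain of
$R$, and so it belongs to the tight closure of the module of boundaries. By
\cite[Theorem 6.1]{HH94} the ring $R$ has a test element $u\neq0$, that is, an
element multiplying the tight closure of any submodule of a finitely generated
module into that submodule. Hence the kernel has length at most
\[
\length(0:_Hu)=\length(H/uH)\le
\length\bigl(H_i(F\brq\otimes R/uR)\bigr)=O(q^{d-1}).\qedhere
\]
\end{proof}

From now on $R$ need not be excellent or a domain. A flat local extension
whose maximal ideal is generated by $\m$ changes none of $d,e,c,g_i,\ft_i$, so
in the proofs we assume that $R$ is complete and $k$ is algebraically closed.
Choose minimal generators $x_1,\dots,x_{d+c}$ of $\m$ such that
$J=(x_1,\dots,x_d)$ is a reduction of $\m$, and fix $r_0$ with
$\m^{r+r_0}\inc J^r$ for all $r\ge0$.

The ring $R$ is a finite module of rank $e$ over $A=k[[x_1,\dots,x_d]]$. There
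are therefore $A$-linear maps $A^e\to R$ and $R\to A^e$ with torsion
cokernels. It follows that
\begin{equation}\label{colength}
\length(R/\mathfrak aR)=e\,\length(A/\mathfrak a)+O(q^{d-1}),
\end{equation}
uniformly for ideals $\mathfrak a\inc A$ that contain $x_1^q,\dots,x_d^q$.
Similarly, for $l\ge1$ and $1\le a_j\le q$ the Koszul homology satisfies
\begin{equation}\label{koszul}
\length\bigl(H_l(x_1^{a_1},\dots,x_d^{a_d};R)\bigr)\le
\length\bigl(H_l(x_1^q,\dots,x_d^q;R)\bigr)=O(q^{d-1}).
\end{equation}
For the inequality, raise one exponent at a time: the kernel and the cokernel
of $x_j^a$, acting on the Koszul homology of the other elements, both grow
with $a$. For the estimate, the module in the middle embeds in the Koszul
homology of the torsion module $R/A^e$, to which Seibert's theorem applies.

We shall also need the multiplicative structure of $F$; see
\cite[\S\S6.3 and 7.1]{Av}. By a theorem of Gulliksen and Schoeller, $F$ is
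the acyclic closure of $k$. It is a differential graded (DG) algebra obtained
from $R$ by adjoining exterior variables in odd degrees and divided power
variables in even degrees. The variables of degree one are
$T_1,\dots,T_{d+c}$, with $\partial T_j=x_j$. The number of variables of
degree two is the minimal number of relations in a minimal Cohen presentation
of $R$, which is at least $c$. Put $K_j=R\langle T_1,\dots,T_j\rangle$ and
$K=K_d$. As a graded $K$-module, $F$ is free on the monomials in the variables
other than $T_1,\dots,T_d$, and $g_i$ of these monomials have degree $i$.

Counting monomials gives $\sum g_iT^i=(1-T)^{-c}w(T)$, where $w$ is a power
series with nonnegative coefficients and $w(0)=1$. If $R$ is a complete
intersection then $w=1$. For $c\ge1$, the coefficient of $T^j$ in $(1-T)^{-c}$
is $1+(c-1)/j$ times the preceding one. Hence
\begin{equation}\label{growth}
g_{i-1}>0\quad\text{and}\quad g_i/g_{i-1}\ge1+(c-1)/i\qquad(c\ge1,\ i\ge1).
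\end{equation}

For each $j$ there is an $R$-linear derivation $\theta_j$ of $F$, of degree
$-1$, with $\theta_j\partial=-\partial\theta_j$, $\theta_j(T_j)=1$ and
$\theta_j(T_l)=0$ for $l\ne j$ \cite[Lemma 6.3.3]{Av}. It is built one
variable at a time. If $X$ is a variable of degree at least two, then
$\theta_j(\partial X)$ is either an element of $\m$ or a cycle of positive
degree. It is thus a boundary, and one chooses $\theta_j(X)$ with
$\partial\theta_j(X)=-\theta_j(\partial X)$.

Given integers $1\le a_j\le q$, let $N=R/(x_1^{a_1},\dots,x_d^{a_d})$. We make
$N$ a DG $K$-module by letting $r\in R$ act as $r^q$ and each $T_j$ act as
zero. Then $F\otimes_KN$ is a complex
\[
\cdots\longrightarrow N^{g_{i+1}}\xrightarrow{\partial_{i+1}}N^{g_i}
\xrightarrow{\ \partial_i\ }N^{g_{i-1}}\longrightarrow\cdots
\]
whose matrices have entries in $\m\brq$. The next lemma allows us to choose
the exponents $a_j$ freely. The splitting in its proof is the one behind
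Nagata's change of rings formula for an element of $\m\setminus\m^2$
\cite[\S3.3]{Av}.

\begin{lemma}\label{shrink}
For each $i$, and uniformly in $a_1,\dots,a_d$,
\[
\length\bigl(H_i(F\brq)\bigr)\ge\length\bigl(H_i(F\otimes_KN)\bigr)
-O(q^{d-1}).
\]
If $a_j=q$ for all $j$, the two lengths differ by $O(q^{d-1})$.
\end{lemma}

\begin{proof}
Put $z_j=x_j^{a_j}$, and let $L_j=R\langle U_1,\dots,U_j\rangle$, with
$\partial U_l=z_l$, be the Koszul complex on $z_1,\dots,z_j$. The rules
$r\mapsto r^q$ and $T_l\mapsto x_l^{q-a_l}U_l$ define a map of DG rings
$K_j\to L_j$. Let $C_j=F\otimes_{K_j}L_j$, with $R$ acting through the second
factor. Then $C_0=F\brq$. We claim that the homology of $C_j$ has finite
length and that
\begin{equation}\label{step}
\length\bigl(H_i(C_j)\bigr)=
\length\bigl(H_i(C_{j-1})/z_jH_i(C_{j-1})\bigr)\qquad(1\le j\le d).
\end{equation}

Assume that the homology of $C_{j-1}$ has finite length, and denote the right
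side of \eqref{step} by $\nu_i$. The DG algebra $D=F\otimes_{K_{j-1}}L_j$ is
the mapping cone of $z_j$ on $C_{j-1}$. The kernel and the cokernel of an
endomorphism of a module of finite length have the same length, so
$\length(H_i(D))=\nu_i+\nu_{i-1}$.

On the other hand, $\tau=T_j\otimes1-1\otimes x_j^{q-a_j}U_j$ is a cycle of
degree one in $D$, with $\tau^2=0$ and $D/\tau D=C_j$. Since $\theta_j$
vanishes on $K_{j-1}$, it induces a derivation $\theta=\theta_j\otimes1$ of
$D$, and $\theta(\tau)=1$. Writing $\tau$ also for left multiplication by
$\tau$, we get $\theta\tau+\tau\theta=1$. Both operators anticommute with
$\partial$, so $\tau\theta$ is a chain map, and it projects $D$ onto $\tau D$.
The same identity shows that $\ker\tau=\tau D$, so $\tau D$ is a shift of
$D/\tau D$. Therefore $H_i(D)\cong H_i(C_j)\oplus H_{i-1}(C_j)$. Comparing the
two computations gives \eqref{step}, by induction on $i$.

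It follows that $\length(H_i(F\brq))\ge\length(H_i(C_d))$. If all $a_j=q$,
then $L_d$ is the base change of $K$ along $r\mapsto r^q$, and
$C_d\cong F\brq$.

It remains to compare $C_d$ with $F\otimes_KN$. Let $L'$ be the kernel of the
augmentation $L_d\to N$. Then $H_0(L')=0$ and $H_l(L')=H_l(L_d)$ for $l\ge1$.
As $F$ is free over $K$, the sequence
\[
0\longrightarrow F\otimes_KL'\longrightarrow C_d\longrightarrow
F\otimes_KN\longrightarrow0
\]
is exact. Filtering $F$ by the degrees of its basis monomials gives
\[
\length\bigl(H_n(F\otimes_KL')\bigr)\le
\sum_{l=1}^n g_{n-l}\,\length\bigl(H_l(L_d)\bigr)
\]
for every $n$. This is $O(q^{d-1})$ by \eqref{koszul}, and the long exact
sequence in homology finishes the proof.
\end{proof}

We estimate the homology of $F\otimes_KN$ by volumes, as Watanabe and Yoshida
\cite{WY} and Aberbach and Enescu \cite{AE2} did for the Hilbert-Kunz
multiplicity. Their estimates use the unit cube, whereas Lemma~\ref{shrink}
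lets us use any box inside it. For $b=(b_1,\dots,b_d)\in(0,1]^d$ put
\[
P=b_1\cdots b_d,\qquad
V(u)=\operatorname{vol}\Bigl\{y\in\prod_j[0,b_j]\ :\
y_1+\dots+y_d\le u\Bigr\}.
\]

\begin{lemma}\label{volume}
For every $i\ge0$ we have $\ft_i(R)\le eg_i$. Moreover, if
$h_i=\min\{g_{i+1},cg_i\}$, then for every $b\in(0,1]^d$ and every $s\ge0$,
\[
\ft_i(R)/e\ \ge\ g_i\bigl(V(s+1)-V(s)\bigr)-h_iV(s)
-g_{i-1}\bigl(P-V(s+1)\bigr).
\]
\end{lemma}

\begin{proof}
If all $a_j=q$, then $\length(N)=eq^d+O(q^{d-1})$ by \eqref{colength}, so the
upper bound follows from Lemma~\ref{shrink}.

For the lower bound, take $q\ge r_0$, $a_j=\lceil b_jq\rceil$ and
$r=\lfloor sq\rfloor$. Put
\[
\alpha=\length(N/J^rN),\qquad\beta=\length(J^{r+q-r_0}N).
\]
By \eqref{colength} and a count of monomials in $A$, the numbers $\length(N)$,
$\alpha$ and $\beta$, when divided by $eq^d$, tend to $P$, $V(s)$ and
$P-V(s+1)$ respectively.

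A map $N^u\to N^v$ with entries in $\m\brq\inc J^{q-r_0}$ sends $J^rN^u$ into
$J^{r+q-r_0}N^v$. Its image therefore has length at most $u\alpha+v\beta$.
This gives
\[
\length(\im\partial_i)\le g_i\alpha+g_{i-1}\beta,\qquad
\length(\im\partial_{i+1})\le h_i\alpha+g_i\beta .
\]
In the second inequality we may use $cg_i$ in place of $g_{i+1}$ because
$\im\partial_{i+1}$ lies in
$\m\brq N^{g_i}=(x_{d+1}^q,\dots,x_{d+c}^q)N^{g_i}$, which is the image of a
map $N^{cg_i}\to N^{g_i}$ with entries in $\m\brq$. Hence
\[
\length\bigl(H_i(F\otimes_KN)\bigr)\ge
g_i\bigl(\length(N)-\alpha-\beta\bigr)-h_i\alpha-g_{i-1}\beta .
\]
Divide by $eq^d$, let $q\to\infty$, and apply Lemma~\ref{shrink}.
\end{proof}

The optimal constant comes from adapting the box to the ratios of the $g_i$.
For real numbers $\gamma\ge0$ and $\rho\ge1$ put
\[
\Phi=V(s+1)-(1+\gamma)V(s)-\frac{P-V(s+1)}{\rho},
\]
and let $\delta=\max\{1,d-2\}$.

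\begin{lemma}\label{box}
Suppose that $\gamma\le d-1$ or that $\gamma-1\le\delta(\rho-1)$. Then there
are $b\in(0,1]^d$ and $s\ge0$ for which $\Phi\ge1/d!$.
\end{lemma}

\begin{proof}
If $d=1$, take $b_1=1$ and $s=0$. If $d=2$, either hypothesis gives
$\gamma\le\rho$. Take $b=(1,1)$ and $s=1/(1+\rho)$. Then
\[
\Phi\ge1-(1+\rho)\frac{s^2}2-\Bigl(1+\frac1\rho\Bigr)\frac{(1-s)^2}2
=1-\frac s2-\frac{1-s}2=\frac12 .
\]

Now let $d\ge3$. We use the bound $V(u)\le u^d/d!$ and the symmetry
$y\mapsto b-y$ of the box. For $a>0$ put $D_d(a)=d!\,(a/d)^d$, and note that
$D_{d+1}(a)/D_d(a)=a(1+1/d)^{-d}>a/\exp(1)$.

\smallskip
{\it Case 1: $\gamma\le d-1$.} Take all $b_j=3/d$ and $s=1$. By symmetry
$P-V(2)=V(1)$, so
\[
d!\,\Phi\ge D_d(3)-(1+\gamma)-(1+1/\rho)\ge D_d(3)-d-2 .
\]
For $d=3,4,5,6$ the number $D_d(3)$ is at least $6$, $7.5$, $9.3$, $11.2$
respectively. From then on it grows by a factor larger than $1.1$, hence by
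more than $1$, at each step. Thus $D_d(3)\ge d+3$, as needed.

\smallskip
In the remaining cases $\gamma>d-1$, so the second hypothesis holds. Since
$\Phi$ is nondecreasing in $\rho$, we may assume that
\[
\rho=\frac{\gamma+d-3}{d-2}.
\]

{\it Case 2: $d\le\gamma+1\le(d-2)(5/2)^{d-1}$.} Take all $b_j=2.8/d$ and
$s=2/5$, and write $D=D_d(2.8)$. By symmetry $V(s+1)=P/2$, so
\[
d!\,\Phi\ge\frac D2\Bigl(1-\frac{d-2}{\gamma+d-3}\Bigr)-(\gamma+1)(2/5)^d .
\]
The right side is concave in $\gamma$, and it suffices to check that it is at
least $1$ at the two ends of the range. We have $D\ge D_3(2.8)>4.87$. We also
have $D\ge d$. Indeed, with $\eta=\log(2.8)-1>0.0296$, Stirling's inequality
and the inequality $\exp(y)\ge\exp(1)y$ give
\[
D^2\ge2\pi d\exp(2\eta d)\ge4\pi\exp(1)\,\eta\,d^2>d^2 .
\]
At the lower end $\rho=2$, and the value is $D/4-d(2/5)^d>1.21-0.2>1$. At the
upper end the value is $\frac D2(1-1/\rho)-\frac25(d-2)$. If $d=3$, then
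$\rho=5.25$ and this exceeds $1.5$. If $d\ge4$, then $\rho\ge(5/2)^{d-1}>15$
and it is at least $\frac7{15}d-\frac25(d-2)=\frac d{15}+\frac45>1$.

\smallskip
{\it Case 3: $\gamma+1\ge(d-2)(5/2)^{d-1}$.} Define $s\in(0,2/5]$ by
$\gamma+1=(d-2)s^{1-d}$, and put $u=1+s$. Take
\[
b_1=b_2=b_3=1,\qquad b_j=\min\{1,1/(js)\}\quad(j\ge4).
\]
Let $V_j$ be the function $V$ for the box with sides $b_1,\dots,b_j$. By
inclusion and exclusion,
\[
B:=3!\,V_3(u)=u^3-3s^3=1+3s+3s^2-2s^3 .
\]
Scaling towards the origin shows that $V_{j-1}(tu)\ge t^{j-1}V_{j-1}(u)$ for
$0\le t\le1$. Therefore
\[
V_j(u)=\int_0^{b_j}V_{j-1}(u-y)\,dy\ge\frac{V_{j-1}(u)}{j}
\Bigl(u-u\bigl(1-b_j/u\bigr)^j\Bigr).
\]
We claim that $u(1-b_j/u)^j\le\frac32s^2$ for $j\ge4$. If $b_j=1$, the left
side is at most $s^j$. Otherwise $jb_j=1/s$, and since
$y^2\exp(-y)\le4\exp(-2)$ for $y\ge 0$, the left side is at most
\[
u\exp\bigl(-1/(su)\bigr)\le4\exp(-2)\,u^3s^2\le4\exp(-2)(1.4)^3s^2
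<\tfrac32s^2 .
\]
This proves the claim. Next,
\[
B\bigl(1-\tfrac32s\bigr)=1+\tfrac s2\bigl(3-3s-13s^2+6s^3\bigr)\ge1,
\]
because the cubic decreases on $[0,2/5]$ and equals $0.104$ at $2/5$. By
Bernoulli's inequality we conclude that
\[
d!\,V(u)\ge B\bigl(1+s-\tfrac32s^2\bigr)^{d-3}\ge B+(d-3)s .
\]

We now bound the two negative terms of $\Phi$. First,
$d!\,(1+\gamma)V(s)\le(d-2)s$. Second, we have $d!\,P\le6s^{3-d}$,
$d!\,V(u)\ge1\ge6s^2$ and $\rho\ge s^{1-d}-1$, whence
\[
d!\,\bigl(P-V(u)\bigr)\le6s^2(s^{1-d}-1)\le6s^2\rho .
\]
Altogether, $d!\,\Phi\ge B-s-6s^2=1+s(1-2s)(2+s)\ge1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a Noetherian local ring of prime characteristic, with
dimension $d\ge1$, multiplicity $e$ and embedding codimension $c$. Then
\[
\frac{ce}{d!}\le\ft_1(R)\le ce .
\]
More generally, for $i\ge1$ the inequalities
\[
\frac{eg_i}{d!}\le\ft_i(R)\le eg_i
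\]
hold under any one of the following conditions:
\begin{enumerate}
\item[(a)] $i\le\max\{1,d-2\}$;
\item[(b)] $c<d$;
\item[(c)] $g_{i-1}g_{i+1}\le g_i^2$, which holds for all $i\ge1$ if $R$ is a
complete intersection.
\end{enumerate}
Without any condition, for every $t\in(0,1)$ at which $\sum g_it^i$ converges,
\[
\frac e{d!}\sum_{i\ge0}g_it^i\le\sum_{i\ge0}\ft_i(R)\,t^i\le
e\sum_{i\ge0}g_it^i .
\]
If $R$ is an excellent domain, all of this holds with $\ft_i(R)$ replaced by
the normalized length $\ell_i^+(R)$ of $\Tor_i^R(R^+,k)$.
\end{thm}

\begin{proof}
The upper bounds are in Lemma~\ref{volume}, and the last assertion is
Lemma~\ref{plus}. The first display is the case $i=1$ of (a).

Let $i\ge1$. If $c=0$ then $g_i=0$ and there is nothing to prove, so assume
that $c\ge1$. Put $\rho=g_i/g_{i-1}$ and
$\gamma=h_i/g_i=\min\{g_{i+1}/g_i,c\}$. By \eqref{growth} we have $\rho\ge1$,
and Lemma~\ref{volume} says that $\ft_i(R)\ge eg_i\Phi$ for all $b$ and $s$.
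It is therefore enough to check the hypothesis of Lemma~\ref{box}. Under (a),
\eqref{growth} gives
\[
\gamma-1\le c-1\le i(\rho-1)\le\delta(\rho-1).
\]
Under (b), $\gamma\le c\le d-1$. Under (c), $\gamma\le\rho$, so
$\gamma-1\le\delta(\rho-1)$. For a singular complete intersection the ratio
$g_i/g_{i-1}=1+(c-1)/i$ is nonincreasing in $i$, so (c) holds.

For the series, replace $h_i$ by $g_{i+1}$ in Lemma~\ref{volume}, multiply by
$t^i$, and sum over $i\ge0$. Since $\sum g_{i+1}t^i\le t^{-1}\sum g_it^i$, we
obtain $\sum\ft_i(R)t^i\ge e\,\Phi\sum g_it^i$, where $\Phi$ is formed with
$\gamma=\rho=1/t$. Lemma~\ref{box} applies to these values as well.
\end{proof}

When $d=1$ the two bounds coincide. In higher dimensions both constants are
optimal, already among complete domains with finite regular extensions.

\begin{prop}\label{sharp}
Let $d\ge2$ and $S=k[[X_1,\dots,X_d]]$, where $k$ has characteristic $p$, and
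let $n\ge2$ and $i\ge1$.
\begin{enumerate}
\item For $R=k[[X_1^n,X_1^{n+1},\dots,X_1^{2n-1},X_2,\dots,X_d]]$ we have
$\ft_i(R)=eg_i$.
\item For the completed $n$th Veronese subring $R_n$ of $S$ we have
\[
\limsup_{n\to\infty}\frac{\ft_i(R_n)}{e(R_n)\,g_i(R_n)}\le\frac1{d!}.
\]
If $d=2$, this ratio equals $1/2$ for every $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be one of these subrings, let $v$ be the rank of $S$ over $R$, and
write $\beta_i(M)=\dim_k\Tor_i^R(M,k)$. The Frobenius map of $S$ is flat
\cite{Ku}, so $\length(H_i(F\brq\otimes S))=q^d\beta_i(S)$. Also $S$ contains a
copy of $R^v$ with torsion quotient. By Seibert's theorem,
\[
\ft_i(R)=\beta_i(S)/v .
\]
Both $R$ and $S$ are Cohen-Macaulay. So if $J$ is generated by a system of
parameters that is part of a minimal generating set of $\m$, then
$\beta_i(S)$ and $g_i$ are the Betti numbers of $S/JS$ and of $k$ over $R/J$.

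(1) Here $v=1$ and $e=n$. For $J=(X_1^n,X_2,\dots,X_d)$, the module $S/JS$ is
killed by $\m$ and has length $n$. Thus $\beta_i(S)=ng_i$.

(2) Here $v=n$, $e=n^{d-1}$, and $c=\binom{n+d-1}{d-1}-d$ tends to infinity
with $n$. Betti numbers may be computed before completion. Write
$S=M_0\oplus\dots\oplus M_{n-1}$, where $M_j$ is spanned by the monomials of
degree congruent to $j$ modulo $n$. Grade $R_n$ with its generators in degree
one, and $M_j$ with its generators in degree zero. Both $k$ and the modules
$M_j$ have linear resolutions over $R_n$ \cite{BM,ABH}. Hence $\Tor_i(M_j,k)$
is a subquotient of the part of degree $i$ of $F_i\otimes M_j$, which has
dimension $\beta_i(k)\binom{j+d-1}{d-1}$. Summing over $j$, we find that
\[
\frac{\ft_i(R_n)}{eg_i}\le\frac{\beta_i(k)}{g_i}\cdot
\frac1{n^d}\binom{n+d-1}{d}.
\]
Now $\beta_i(k)=\sum_{l=0}^{i}\binom dl g_{i-l}$, so \eqref{growth} shows that
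$\beta_i(k)/g_i\to1$. The right side therefore tends to $1/d!$.

If $d=2$, take $J=(X_1^n,X_2^n)$. The ring $R_n/J$ has length $n$ and its
maximal ideal has square zero, so $g_i=(n-1)^i$. The module $M_j/JM_j$ has
length $n$ and $j+1$ generators, so its first syzygy is $k^{jn}$. Thus
$\ft_i(R_n)=\sum_{j<n}j(n-1)^{i-1}=n(n-1)^i/2$.
\end{proof}

The bound for $\ft_1$ has a consequence for Hilbert-Kunz multiplicities. In
dimension one it is Abhyankar's inequality $e\ge1+c$. It may be compared with
the bound $1+1/(d!\,d^d)$ for singular unmixed rings, which was obtained in
\cite{CDHZ} by refining the method of adjoining roots of parameters from
\cite{AE1}.

\begin{cor}
If $R$ is Cohen-Macaulay, then $e_{HK}(R)\ge1+c/d!$.
\end{cor}

\begin{proof}
Let $M$ be $R$, viewed as a module through $r\mapsto r^q$. With our standing
assumptions $M$ is a finitely generated maximal Cohen-Macaulay module. It has
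$\mu=\length(R/\m\brq)$ minimal generators, and $\length(M/JM)=eq^d$. If
$\Omega$ is its first syzygy, then
\[
\length\bigl(H_1(F\brq)\bigr)=\length(\Omega/\m\Omega)\le
\length(\Omega/J\Omega)=e\mu-eq^d .
\]
Hence $e\,(e_{HK}(R)-1)\ge\ft_1(R)\ge ce/d!$.
\end{proof}

We do not know whether $\ft_i(R)\ge eg_i/d!$ holds in the cases not covered by
Theorem~\ref{main}. There Lemma~\ref{volume}, with $b_j=1/d$ and $s=0$, still
gives $\ft_i(R)\ge eg_i/d^d$. The obstacle to the optimal constant is a
possible sudden rise in the ratios $\rho_j=g_j/g_{j-1}$, and for $d\ge4$ such
a rise cannot last long. Indeed, suppose that the optimal bound fails at $l$
consecutive indices $j=i,\dots,i+l-1$. By the proof of Theorem~\ref{main},
each of them satisfies $\min\{\rho_{j+1},c\}-1>(d-2)(\rho_j-1)$. Hence
\[
c-1>(d-2)^l(\rho_i-1)\ge(d-2)^l(c-1)/i,
\]
and so $(d-2)^l<i$. In particular, every local ring of prime characteristic
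and dimension at least four satisfies the optimal bound for infinitely
many~$i$.

\end{document}
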